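\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\half}{[\tfrac{1}{2}]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
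\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HMF}{HMF}

\title{Hermitian matrix factorizations and Hurwitz--Radon numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study factorizations of a real potential into Hermitian matrices. Our main result is that the signatures of such a factorization along any two real branches of the hypersurface are congruent modulo twice a Hurwitz--Radon number, which is exponential in the codimension of the singular locus. We deduce the Buchweitz--Greuel--Schreyer conjecture, with its sharp constant, for all Hermitian factorizations of non-constant signature, and we extend the Hurwitz--Radon theorem from linear to arbitrary analytic matrices. We also compute the Witt groups of real matrix factorizations away from $2$ in terms of real Milnor fibres. This shows that factorizations of non-constant signature exist for every isolated singularity in at least three variables whose real link is disconnected.
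\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper uses Reality to prove sharp exponential lower bounds for the sizes of a class of matrix factorizations.

\subsection{Background and motivation}
Let $w$ be a non-zero power series in $n$ variables with $w(0)=0$. A matrix factorization of $w$ of size $m$ is a pair $(A,B)$ of $m\times m$ matrices of power series with $AB=BA=wI$. It is reduced if $m>0$ and $A(0)=B(0)=0$. The modules $\coker A$ of reduced factorizations are exactly the non-zero maximal Cohen--Macaulay modules without free summands on the hypersurface $w=0$ \cite{eisenbud}.

Kn\"orrer's equivalence \cite{knorrer} between factorizations of $w$ and of $w+uv$ adds two variables and doubles the size. Buchweitz, Greuel and Schreyer predicted that no isolated singularity allows slower growth.

\begin{conjecture}[{\cite[Conjecture A]{bgs}}]\label{conj:bgs}
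If $w$ has an isolated singularity, then every reduced matrix factorization $(A,B)$ of $w$, of size $m$, satisfies
\[
\rk \coker A\geq 2^{\lfloor (n-3)/2\rfloor},\qquad m\geq 2^{\lfloor (n-1)/2\rfloor}.
\]
\end{conjecture}

For quadrics this follows from the theory of Clifford modules. There are also results for modules of small rank \cite{rt} and for generic polynomials of fixed degree and strength \cite{erman}. For arbitrary smooth complex projective hypersurfaces, the lower bounds in the literature grow linearly in $n$, even for Ulrich bundles; see \cite{lrt}.

The oldest result in the direction of Conjecture \ref{conj:bgs} is a statement over $\RR$. For $k\geq 1$, put
\[
\delta_\RR(k)=2^{\#\{0<j<k\ \mid\ j\equiv 0,1,2,4 \bmod 8\}},\qquad \delta_\CC(k)=2^{\lfloor (k-1)/2\rfloor}.
\]
Hurwitz \cite{hurwitz} and Radon \cite{radon} showed that an $m\times m$ matrix of real linear forms with $A^TA=(x_1^2+\dots+x_n^2)I$ exists if and only if $\delta_\RR(n)$ divides $m$. The recursions $\delta_\CC(k+2)=2\delta_\CC(k)$ and $\delta_\RR(k+8)=16\delta_\RR(k)$ reflect Kn\"orrer periodicity and Brown's $8$-periodic version of it \cite{brown}.

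Our starting point is the work of Spellmann and Young \cite{sy}. They consider two kinds of Real structure on a matrix factorization, one antilinear and one contravariant, and they ask how the resulting categories are related to Grothendieck--Witt groups and to the $K$-theory of Milnor fibres. We study the composite of conjugation and duality. Its fixed points are Hermitian factorizations, and these have a numerical invariant, the signature, which turns out to control their size.

\subsection{Main results}
Let $\KK$ be $\RR$ or $\CC$, and let $w\in\RR\{x_1,\dots,x_n\}$ be a convergent potential. Write $\Sing(w)\subset(\CC^n,0)$ for its \emph{complex} singular locus. A factorization $M=(A,B)$ over $\KK\{x_1,\dots,x_n\}$ is \emph{$\KK$-Hermitian} if $A$ and $B$ are Hermitian at real points. A \emph{real branch} is a real analytic arc $\gamma$ which starts at the origin and lies in $w=0$. If $\gamma$ is not contained in $\Sing(w)$, let $\sign_\gamma M$ be the signature of $B(\gamma(t))$ for small $t>0$.

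\begin{theorem}[Theorem \ref{thm:congruence}]\label{thm:congruenceIntro}
Suppose that $\Sing(w)$ has codimension at least $c\geq 3$ in $\CC^n$. For every $\KK$-Hermitian matrix factorization $M$ of $w$ and all real branches $\gamma_1,\gamma_2$ not contained in $\Sing(w)$,
\[
\sign_{\gamma_1}M\equiv\sign_{\gamma_2}M \pmod{2\delta_\KK(c-2)}.
\]
\end{theorem}

There is no hypothesis on degrees, gradings or stability, and the modulus is optimal for every $c$ and both fields. A signature is bounded by a rank, so the congruence has the following consequence.

\begin{theorem}[Theorem \ref{thm:bgs}]\label{thm:bgsIntro}
Let $w$ have an isolated singularity, with $n\geq 3$. Every $\KK$-Hermitian matrix factorization $(A,B)$ of $w$, of size $m$ and non-constant signature, satisfies
\[
\rk\coker A\geq\delta_\KK(n-2),\qquad m\geq 2\delta_\KK(n-2).
\]
\end{theorem}

For $\KK=\CC$ these are exactly the two inequalities of Conjecture \ref{conj:bgs}. For $\KK=\RR$ they are an $8$-periodic refinement of them. Combining the congruence with Kn\"orrer's construction removes the linearity assumption from the Hurwitz--Radon theorem.

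\begin{theorem}[Theorem \ref{thm:hr}]\label{thm:hrIntro}
Let $A$ be an $m\times m$ matrix over $\RR\{x_1,\dots,x_n\}$ with $A^TA=wI$. If $\Sing(w)$ has codimension at least $c\geq 1$, then $\delta_\RR(c)$ divides $m$.
\end{theorem}

When the entries of $A$ are odd functions and $w>0$ away from the origin, this follows from Adams's theorem on vector fields, applied on the real unit sphere \cite{adams}, \cite{alp}. In general the real points impose no such condition, as the $1\times 1$ matrix $(x_1^2+\dots+x_n^2)$ shows.

A further application concerns hyperbolic polynomials. If $h$ is a smooth form of degree at least two in $n\geq3$ variables and $h^s$ has a definite $\KK$-Hermitian determinantal representation, then $\delta_\KK(n-2)$ divides $s$; see Corollary \ref{cor:hyperbolic}. The quadratic case was treated with Clifford algebras by Netzer and Thom \cite{nt}. Restrictions on such pencils which come from the real sphere alone are found in \cite{alp}, \cite{frs}.

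Our last result shows that the factorizations in Theorem \ref{thm:bgsIntro} are plentiful. Let $w$ be a polynomial, and let $W^r(w)$ be the Witt groups of its category of real matrix factorizations, defined in Section \ref{sec:witt}. Let $F_+$, $F_-$ and $L$ be the subsets of a small sphere in $\RR^n$ on which $w$ is positive, negative and zero. They are the real Milnor fibres and the real link.

\begin{theorem}[Theorems \ref{thm:witt} and \ref{thm:existence}]\label{thm:wittIntro}
There are isomorphisms
\[
W^r(w)\half\simeq\widetilde{KO}{}^r(F_+)\half\oplus\widetilde{KO}{}^r(F_-)\half.
\]
If $w$ has an isolated singularity and $n\geq 3$, then every function $\pi_0(L)\to\ZZ$ becomes, after multiplication by a power of $2$, the signature of a real symmetric matrix factorization.
\end{theorem}

This is a counterpart for singularities of theorems of Mah\'e \cite{mahe} and Brumfiel \cite{brumfiel}, and we deduce it from their generalization by Karoubi, Schlichting and Weibel \cite{ksw}. By Theorem \ref{thm:congruenceIntro}, the power of $2$ needed to separate components of $L$ is exponential in $n$ for \emph{every} isolated singularity.

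We do not prove Conjecture \ref{conj:bgs} in general. Our method gives no bound for factorizations of constant signature or without a Hermitian structure. Nor do we treat the finite symmetry groups allowed in \cite{sy}.

\subsection{Strategy of proof}
The signature is defined on the real link, but we study it on the complex link, which is highly connected. There the polar decomposition of $B$ lifts complex conjugation to a \emph{linear} involution of the bundle $\coker A$, whose trace at a real point is the signature. By connectivity, any two real points are the poles of an equivariant sphere of large dimension. Restricting the bundle to the equator gives a relation in the $K$-theory of a real projective space, and this relation is the congruence. Non-isolated singularities are handled by a generic slice through the two branches.

Two of these ideas have earlier sources. Dai and Lam \cite{dailam} used conjugation on complex points, together with maps from antipodal spheres, to bound invariants of quadratic forms over rings. Karoubi, Schlichting and Weibel \cite[\S 2]{ksw} identified symmetric forms on Real bundles with equivariant real bundles, and applied Adams's computation to antipodal spheres.

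\section{Preliminary material}

Throughout, $R=\RR\{x_1,\dots,x_n\}$ and $R_\KK=R\otimes_\RR\KK$. A \emph{potential} is a non-zero $w\in R$ with $w(0)=0$. We write $X\subset(\CC^n,0)$ for its zero set and $\Sing(w)=\{w=dw=0\}$. We say that $w$ has an isolated singularity if $\Sing(w)=\{0\}$. The empty germ has infinite codimension.

\subsection{Hermitian matrix factorizations}
The conjugate transpose of a complex matrix $P$ is denoted by $P^\dagger$. For a matrix $A$ over $R_\KK$, define $A^*$ by $A^*(x)=A(\bar x)^\dagger$. This is again a matrix over $R_\KK$, and $A^*=A^T$ if $\KK=\RR$.

\begin{definition}
Let $M=(A,B)$ be a matrix factorization of $w$ of size $m$ over $R_\KK$.
\begin{enumerate}[label=(\roman*)]
\item $M$ is \emph{$\KK$-Hermitian} if $A^*=A$ or, equivalently, $B^*=B$.
\item The \emph{support} of $M$ is the analytic germ
\[
\Supp M=\{x\in(\CC^n,0)\mid \rk A(x)+\rk B(x)<m\}.
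\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:support}
We have $\Supp M\subset\Sing(w)$. On $X\setminus\Supp M$ the ranks of $A$ and $B$ are locally constant, with sum $m$.
\end{lemma}

\begin{proof}
Both matrices are invertible off $X$. At $x\in X$ we have $\im A(x)\subset\ker B(x)$, so the ranks have sum at most $m$. If $\partial_iw(x)\neq0$, the identity $(\partial_iA)B+A(\partial_iB)=(\partial_iw)I$ gives the opposite inclusion, so that $x\notin\Supp M$. On $X\setminus\Supp M$ the two ranks are lower semicontinuous with constant sum, hence locally constant.
\end{proof}

A \emph{real branch} of $w$ is a real analytic germ $\gamma:(\RR,0)\to(\RR^n,0)$ with $w\circ\gamma=0$. We use the same letter for its complexification. Suppose that $M$ is Hermitian and that $\gamma$ is not contained in $\Supp M$. Then $\gamma^{-1}(\Supp M)\subset\{0\}$, so $B(\gamma(t))$ is a Hermitian matrix of constant rank for small $t>0$. Its signature is therefore independent of $t$, and we denote it by $\sign_\gamma M$.

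Two Hermitian factorizations are \emph{congruent} if they are related by $(A,B)\mapsto(T^*AT,\,T^{-1}B(T^*)^{-1})$ with $T$ invertible. This preserves ranks and signatures.

\begin{lemma}\label{lem:split}
Near a real point $p\in X$, a Hermitian factorization is congruent to
\[
(P,wP^{-1})\oplus(wQ^{-1},Q)\oplus(A',B'),
\]
where $P$ and $Q$ are invertible and $A'(p)=B'(p)=0$. If $p\notin\Supp M$, then for all real $x$ near $p$,
\begin{equation}\label{eq:wall}
\sign B(x)=\sign B(p)+\sgn(w(x))\sign A(p),
\end{equation}
where $\sgn(0)=0$.
\end{lemma}

\begin{proof}
After a constant congruence, $A(p)$ is the sum of an invertible block and a zero block. Block elimination gives $A=P\oplus A_1$ with $P$ invertible and $A_1(p)=0$. Then $B=wA^{-1}=wP^{-1}\oplus B_1$, and we repeat the argument with $B_1$. If $p\notin\Supp M$, the third summand has size zero. In that case $\sign P=\sign A(p)$ and $\sign Q=\sign B(p)$ near $p$, which gives \eqref{eq:wall}.
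\end{proof}

Taking $p=0$, we see that passing to the reduced part of a Hermitian factorization changes all of its signatures by the same constant.

\subsection{Results from topology}
Let $K_\KK$ denote the $K$-theory of $\KK$-vector bundles, and let $\xi$ be the tautological real line bundle on $\RP^{k-1}$, tensored with $\KK$.

\begin{theorem}[{\cite[Theorems 7.3 and 7.4]{adams}}]\label{thm:adams}
The class $[\xi]-1\in K_\KK(\RP^{k-1})$ has order $\delta_\KK(k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{milnor}, \cite[\S 1]{hamm}}]\label{thm:link}
The common zero set of $l$ holomorphic germs $(\CC^N,0)\to(\CC,0)$ meets every sufficiently small sphere about the origin in an $(N-l-2)$-connected space.
\end{theorem}

The singularity in Theorem \ref{thm:link} need not be isolated.

\section{Signature congruences}\label{sec:congruence}

We first prove the congruence for continuous families of matrices over a space with involution, and then apply it to the link of a slice.

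\subsection{Equivariant bundles on highly connected spaces}
In this subsection $k\geq1$, and $Y$ is a $(k-1)$-connected space with an involution $\tau$ and fixed points $p$ and $q$.

\begin{lemma}\label{lem:trace}
Let $E$ be a $\KK$-vector bundle on $Y$ with a $\KK$-linear involution $U$ covering $\tau$. Then $\tr U_p\equiv\tr U_q\pmod{2\delta_\KK(k)}$.
\end{lemma}

\begin{proof}
Give $S^k\subset\RR\oplus\RR^k$ the involution $(t,y)\mapsto(t,-y)$, and filter it by the spheres $S^j\subset\RR\oplus\RR^j$. The sphere $S^0$ consists of the two fixed poles. For $j\geq 1$, the complement $S^j\setminus S^{j-1}$ consists of two open $j$-cells which are exchanged by the involution.

Send the poles to $p$ and $q$. For $1\leq j\leq k$, an equivariant map $S^{j-1}\to Y$ extends over one of the two $j$-cells because $Y$ is $(k-1)$-connected, and then over the other by equivariance. Pulling back along the resulting map, we may assume that $Y=S^k$.

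Each of the hemispheres $t\geq0$ and $t\leq0$ contracts equivariantly to its pole. By homotopy invariance \cite[\S 1]{segal}, the restrictions of $E$ to the hemispheres are the product bundles with fibres the representations $E_p$ and $E_q$. Thus $S^{k-1}\times E_p$ and $S^{k-1}\times E_q$ are equivariantly isomorphic over the equator $t=0$, where the involution is antipodal.

Let $e$ be the rank of $E$, and let $b_p$ and $b_q$ be the multiplicities of the eigenvalue $-1$ in $U_p$ and $U_q$. Passing to the quotient $\RP^{k-1}$ gives
\[
(e-b_p)+b_p[\xi]=(e-b_q)+b_q[\xi].
\]
By Theorem \ref{thm:adams}, $\delta_\KK(k)$ divides $b_p-b_q$. Finally, $\tr U_p-\tr U_q=-2(b_p-b_q)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $B$ be a continuous map from $Y$ to complex $m\times m$ matrices, of constant rank, such that $B(\tau y)=B(y)^\dagger$ for all $y$. If $\KK=\RR$, assume also that each $B(y)$ is symmetric. Then
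\[
\sign B(p)\equiv\sign B(q)\pmod{2\delta_\KK(k)}.
\]
\end{proposition}

\begin{proof}
The subspaces $E_y=(\ker B(y))^\perp\subset\CC^m$ form a complex vector bundle $E$. Consider the polar decomposition
\[
B(y)=U_y\,\big(B(y)^\dagger B(y)\big)^{1/2},
\]
in which $U_y$ vanishes on $\ker B(y)$ and maps $E_y$ isometrically onto
\[
\im B(y)=(\ker B(y)^\dagger)^\perp=E_{\tau y}.
\]
Since the rank is constant, the non-zero singular values of $B(y)$ are locally bounded away from zero, so $U_y$ depends continuously on $y$. The singular value decomposition shows that the partial isometry of $B(y)^\dagger$ is $U_y^\dagger$. Hence $U_{\tau y}=U_y^\dagger$, and $U_{\tau y}U_y$ is the identity on $E_y$.

Thus $U$ is a $\CC$-linear involution of $E$ covering $\tau$. At a fixed point $y$ it acts by $+1$ and $-1$ on the positive and negative eigenspaces of $B(y)$, so its trace is $\sign B(y)$. For $\KK=\CC$ we conclude by Lemma \ref{lem:trace}.

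Let $\KK=\RR$. Now $B(\tau y)=\overline{B(y)}$, so that $E_{\tau y}=\overline{E_y}$ and $U_{\tau y}=\overline{U_y}$. Define an antilinear endomorphism of $E_y$ by $J_yv=\overline{U_yv}$. For $v\in E_y$ we have
\[
J_y^2v=U_{\tau y}U_yv=v,\qquad J_{\tau y}U_yv=\bar v=U_yJ_yv.
\]
The fixed vectors of $J$ therefore form a $U$-stable real vector bundle whose complexification is $E$. It has the same traces at $p$ and $q$ as $E$, and we apply Lemma \ref{lem:trace} to it.
\end{proof}

\subsection{Slices through two branches}

\begin{lemma}\label{lem:slice}
Let $Z\subset(\CC^n,0)$ be an analytic germ of codimension at least $c\geq2$, and let $\gamma_1,\gamma_2:(\RR,0)\to(\RR^n,0)$ be analytic arcs not contained in $Z$. There is a holomorphic germ $\phi:(\CC^c,0)\to(\CC^n,0)$, with real coefficients, which restricts to $\gamma_1$ and $\gamma_2$ on the first two coordinate axes and satisfies $\phi^{-1}(Z)\subset\{0\}$.
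\end{lemma}

\begin{proof}
Put $N=n(c-1)$. For $v=(v_2,\dots,v_c)$ in the open unit ball $P\subset\CC^N$, define
\[
\phi_v(t)=\gamma_1(t_1)+\gamma_2(t_2)+t_1t_2v_2+t_3v_3+\dots+t_cv_c.
\]
Let $\Gamma=\{t_1t_2=t_3=\dots=t_c=0\}$ be the union of the first two axes. Then $\phi_v$ has the required restriction to $\Gamma$. Choose a representative of $Z$, closed in a neighbourhood $\Omega$ of the origin and of codimension at least $c$ everywhere. Choose a polydisc $T\subset\CC^c$ so small that, for all $v\in P$, we have $\phi_v(T)\subset\Omega$ and $\phi_v^{-1}(Z)\cap\Gamma\cap T\subset\{0\}$.

The map $(T\setminus\Gamma)\times P\to\Omega$, $(t,v)\mapsto\phi_v(t)$, is a submersion, since its derivative in $v$ is surjective. The preimage $\mathcal Z$ of $Z$ is therefore an analytic set of dimension at most $(c+N)-c=N$. Write $\mathcal Z$ as a countable union of complex manifolds, on each of which the projection to $P$ has constant rank.

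On a piece where this rank is $N$, the fibres are discrete. The images of the remaining pieces are covered by countably many locally closed complex submanifolds of $P$ of positive codimension. Each of these meets $\RR^N$ in a set of measure zero, because a non-zero holomorphic germ has non-zero restriction to $\RR^N$. Hence there is a real $v\in P$ for which $\phi_v^{-1}(Z)\cap T$ is countable. A countable analytic set is discrete, so $\phi=\phi_v$ has the required properties.
\end{proof}

\subsection{The congruence}
By Lemma \ref{lem:support}, the following statement contains Theorem \ref{thm:congruenceIntro}. Its hypothesis involves only the support of the factorization.

\begin{theorem}\label{thm:congruence}
Let $M$ be a $\KK$-Hermitian matrix factorization of a potential $w$, with support of codimension at least $c\geq3$. If $\gamma_1$ and $\gamma_2$ are real branches of $w$ not contained in $\Supp M$, then
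\[
\sign_{\gamma_1}M\equiv\sign_{\gamma_2}M\pmod{2\delta_\KK(c-2)}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:slice} with $Z=\Supp M$. For small $\epsilon>0$, put
\[
Y=\{t\in\CC^c\mid |t|=\epsilon,\ w(\phi(t))=0\}.
\]
This space is stable under complex conjugation, and it is $(c-3)$-connected by Theorem \ref{thm:link}. In particular it is connected. Since $\phi(Y)\subset X\setminus\Supp M$, Lemma \ref{lem:support} shows that $B\circ\phi$ has constant rank on $Y$.

As $\phi$ has real coefficients and $B^*=B$, we have $B(\phi(\bar t))=B(\phi(t))^\dagger$. These matrices are symmetric if $\KK=\RR$. The points $p=(\epsilon,0,\dots,0)$ and $q=(0,\epsilon,0,\dots,0)$ are fixed points of $Y$, at which $B\circ\phi$ has signatures $\sign_{\gamma_1}M$ and $\sign_{\gamma_2}M$. Now apply Proposition \ref{prop:key} with $k=c-2$.
\end{proof}

The same argument applies to forms on arbitrary vector bundles over complete intersections.

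\begin{corollary}\label{cor:ci}
Let $V$ be a real projective complete intersection of dimension $d\geq1$, and let $\mathcal E$ be an algebraic vector bundle on $V$ with a non-degenerate symmetric bilinear form. The signatures of $\mathcal E$ at any two real points are congruent modulo $2\delta_\RR(d)$. If they are not all equal, then $\rk\mathcal E\geq\delta_\RR(d)$.
\end{corollary}

\begin{proof}
The punctured affine cone over $V$ is quasi-affine, so the pullback of $\mathcal E$ to it is generated by finitely many real sections. Their Gram matrix is symmetric, has constant rank, and has the same signature as $\mathcal E$ at each real point. The complex link of the cone is $(d-1)$-connected by Theorem \ref{thm:link}, so Proposition \ref{prop:key} applies with $k=d$. Two signatures differ by at most $2\rk\mathcal E$, which gives the last claim.
\end{proof}

\section{Sizes of matrix factorizations}\label{sec:sizes}

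\subsection{The Buchweitz--Greuel--Schreyer bounds}
Suppose that $w$ has an isolated singularity. Let $D\subset\RR^n$ be a small ball about the origin, and put $X_\RR^\circ=(X\cap D)\setminus\{0\}$. By the local conic structure of real analytic sets, the components of $X^\circ_\RR$ correspond to those of the real link $L=X\cap\partial D$. By the curve selection lemma, each of them contains the points $\gamma(t)$, for small $t>0$, of some real branch $\gamma$.

For a Hermitian factorization $M=(A,B)$, the function $\sign B$ is locally constant on $X^\circ_\RR$. We call the induced function $\pi_0(L)\to\ZZ$ the \emph{signature} of $M$. Its values are the integers $\sign_\gamma M$.

\begin{theorem}\label{thm:bgs}
Let $w$ have an isolated singularity, with $n\geq3$, and let $M=(A,B)$ be a $\KK$-Hermitian matrix factorization of $w$ of non-constant signature. Then $\coker A$ and $\coker B$ both have rank at least $\delta_\KK(n-2)$, and $M$ has size at least $2\delta_\KK(n-2)$.
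\end{theorem}

\begin{proof}
The punctured germ $X\setminus\{0\}$ is connected, so $A$ and $B$ have constant ranks $a$ and $b$ on it. Their sum is the size of $M$, and the modules $\coker A$ and $\coker B$ have ranks $b$ and $a$, respectively.

By Theorem \ref{thm:congruence} with $c=n$, two distinct values of $\sign B$ on $X^\circ_\RR$ differ by at least $2\delta_\KK(n-2)$. Both lie in $[-b,b]$, so $b\geq\delta_\KK(n-2)$.

It remains to show that the Hermitian factorization $(B,A)$ also has non-constant signature, since the same argument then bounds $a$. Suppose that $\sign A$ has the constant value $\alpha$ on $X^\circ_\RR$. The function
\[
x\longmapsto\sign B(x)-\alpha\sgn(w(x))
\]
on $D\setminus\{0\}$ is locally constant where $w\neq0$. By \eqref{eq:wall} it is also locally constant near $X^\circ_\RR$. Since $D\setminus\{0\}$ is connected, the function is constant. Its restriction to $X^\circ_\RR$ is $\sign B$, a contradiction.
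\end{proof}

\subsection{The Hurwitz--Radon theorem in arbitrary degree}
Let $Q$ and $Q'$ be invertible Hermitian matrices over $\KK$, and let $A$ be a square matrix over $R_\KK$ with
\begin{equation}\label{eq:similitude}
A^*QA=wQ'
\end{equation}
for a potential $w$. Setting $B=Q'^{-1}A^*Q$ gives a matrix factorization $M=(A,B)$ of $w$. It need not be Hermitian, but it becomes so after applying Kn\"orrer's construction.

\begin{theorem}\label{thm:hr}
In the situation of \eqref{eq:similitude}, suppose that $\Supp M$ has codimension at least $c\geq1$, as is the case if $\Sing(w)$ does. Then $\delta_\KK(c)$ divides $\sign Q$. In particular, if $A^*A=wI_m$, then $\delta_\KK(c)$ divides $m$.
\end{theorem}

\begin{proof}
Introduce real variables $u$ and $v$, and put
\[
\widetilde A=\begin{pmatrix}vI&-A\\-B&uI\end{pmatrix}\begin{pmatrix}Q&0\\0&Q'\end{pmatrix}^{-1},\qquad
\widetilde B=\begin{pmatrix}Q&0\\0&Q'\end{pmatrix}\begin{pmatrix}uI&A\\B&vI\end{pmatrix}
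=\begin{pmatrix}uQ&QA\\A^*Q&vQ'\end{pmatrix}.
\]
Then $\widetilde A\widetilde B=(uv-w)I$ and $\widetilde B^*=\widetilde B$. Thus $\widetilde M=(\widetilde A,\widetilde B)$ is a $\KK$-Hermitian factorization of $uv-w$.

By Lemma \ref{lem:support}, its support lies in $u=v=0$. There, both $\widetilde A$ and $\widetilde B$ have rank $\rk A+\rk B$. Hence $\Supp\widetilde M=\Supp M\times\{(0,0)\}$, which has codimension at least $c+2$.

The real branches $(x,u,v)=(0,\pm t,0)$ are not contained in this support, and the signatures of $\widetilde M$ along them are $\pm\sign Q$. Theorem \ref{thm:congruence} gives $2\sign Q\equiv0\pmod{2\delta_\KK(c)}$.
\end{proof}

\begin{example}\label{ex:sharp}
For $k\geq1$ there are $k-1$ pairwise anticommuting skew-Hermitian matrices $J_2,\dots,J_k$ over $\KK$, of size $\delta_\KK(k)$, with $J_i^2=-I$ \cite{abs}. For any $d\geq1$, the matrix $A=x_1^dI+\sum_{i\geq2}x_i^dJ_i$ satisfies
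\[
A^*A=(x_1^{2d}+\dots+x_k^{2d})I.
\]
So Theorem \ref{thm:hr} is sharp in every even degree. Form $\widetilde M$ as in its proof, and substitute $u=y^d+z^d$ and $v=y^d-z^d$. The result is a $\KK$-Hermitian factorization of the isolated singularity $y^{2d}-z^{2d}-\sum x_i^{2d}$ in $n=k+2$ variables, of size $2\delta_\KK(n-2)$. For odd $d$, its signatures along the two halves of the $y$-axis are $\pm\delta_\KK(n-2)$. Hence Theorems \ref{thm:congruence} and \ref{thm:bgs} are sharp for all $n\geq3$.
\end{example}

\subsection{Definite determinantal representations}
A form is hyperbolic if it is the determinant of a Hermitian linear pencil which is definite at some real point. In three variables every hyperbolic form arises in this way \cite{hv}. In more variables one asks for a representation of some power of the form; see \cite{nt}, \cite{hk}. The exponent is subject to the following restriction.

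\begin{corollary}\label{cor:hyperbolic}
Let $h\in\RR[x_1,\dots,x_n]$ be homogeneous of degree $d\geq2$, with $\Sing(h)$ of codimension at least $c\geq3$ in $\CC^n$. Suppose that $h^s=\det A$, where $A=\sum x_iA_i$ with $A_i$ Hermitian over $\KK$, and that $A(e)$ is positive definite for some $e\in\RR^n$. Then $\delta_\KK(c-2)$ divides $s$.
\end{corollary}

\begin{proof}
After a congruence and a rescaling of $h$, we may assume that $A(e)=I$. Put $g_x(t)=h(te-x)$, so that $g_x^s$ is the characteristic polynomial of $A(x)$. For real $x$ the matrix $A(x)$ is diagonalizable, and therefore $g_x(A(x))=0$. This is then a polynomial identity in $x$. Since $g_x(0)=\pm h(x)$, the matrix $B=hA^{-1}$ has polynomial entries, and $(A,B)$ is a Hermitian factorization of $h$.

As $h$ is square-free and $h(e)\neq0$, there is a real $x$ for which $\chi(t)=h(x+te)$ has simple roots. These are real, say $t_1<\dots<t_d$. The points $p_j=x+t_je$ are smooth points of $h=0$, and
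\[
B(p_j)=\lim_{t\to t_j}\chi(t)\,(A(x)+tI)^{-1}=\chi'(t_j)\,\Pi_j,
\]
where $\Pi_j$ is the orthogonal projection onto $\ker A(p_j)$, a space of dimension $s$. The numbers $\chi'(t_1)$ and $\chi'(t_2)$ have opposite signs. Since $B$ is homogeneous, the signatures along the rays through $p_1$ and $p_2$ differ by $2s$. Now apply Theorem \ref{thm:congruence}.
\end{proof}

\begin{example}
The determinants of generic Hermitian $d\times d$ matrices over $\RR$, $\CC$ and $\mathbb H$ are singular in codimensions $c=3$, $4$ and $6$. Their standard real symmetric representations have $s=1$, $2$ and $4$. In each case $s=\delta_\RR(c-2)$.
\end{example}

\section{Witt groups and real Milnor fibres}\label{sec:witt}

In this section $\KK=\RR$ and $w$ is a polynomial. We show that, away from the prime $2$, signatures satisfy no congruences at all.

\subsection{Witt groups of matrix factorizations}
Let $\cO\subset R$ be the henselization of $\RR[x_1,\dots,x_n]$ at the origin, and put $S=\cO/(w)$ and $\cO_w=\cO[1/w]$. The cokernel functor identifies the homotopy category $\HMF(\cO,w)$ of matrix factorizations with $D^b(S)/\Perf(S)$ \cite{buchweitz}. We equip this category with the duality induced by $\mathrm{RHom}_S(-,S)$ and write $W^r(w)$ for its triangular Witt groups \cite{balmer1}. They are $4$-periodic in $r$.

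We use the following results.
\begin{enumerate}[label=(W\arabic*)]
\item\label{w1} A Verdier localization of $\ZZ\half$-linear triangulated categories with duality induces a long exact sequence of Witt groups \cite{balmer1}, \cite{bw}.
\item\label{w2} For an idempotent complete $\ZZ\half$-linear exact category with duality, $W^0$ of its bounded derived category is its classical Witt group. For a local ring containing $\frac12$, the groups $W^r$ of its perfect complexes vanish unless $4$ divides $r$ \cite{balmer2}.
\item\label{w3} By d\'evissage \cite{gille}, the localization sequence for $\cO\to\cO_w$ has the form
\[
\cdots\to W^r(\cO)\to W^r(\cO_w)\xrightarrow{\partial}W^r(D^b(S))\to W^{r+1}(\cO)\to\cdots.
\]
Up to sign, $\partial\langle w\rangle$ is the unit form on $S$. If $w$ is prime, then at the generic point of $S$ the map $\partial$ in degree zero is, up to sign, the second residue homomorphism \cite{bw}.
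\item\label{w4} For a real affine variety $V$ there are natural isomorphisms $W^r(V)\half\simeq KO^r(V(\RR))\half$. In degree zero, a form is sent to the difference of a maximal positive and a maximal negative subbundle \cite{brumfiel}, \cite[\S 6]{ksw}.
\end{enumerate}
The rings $\cO$ and $S$ are henselian with residue field $\RR$. By \ref{w2}, the Witt groups of $\Perf(\cO)$ and $\Perf(S)$ are therefore $\ZZ\langle1\rangle$ in degrees divisible by $4$, and zero otherwise.

Let $D\subset\RR^n$ be a small ball about the origin, and put $F_\pm=\{x\in\partial D\mid\pm w(x)>0\}$.

\begin{lemma}\label{lem:complement}
There are isomorphisms $W^r(\cO_w)\half\simeq KO^r(F_+)\half\oplus KO^r(F_-)\half$. In degree zero, the virtual rank of the image of a form is its signature, and $\langle1\rangle$ and $\langle w\rangle$ map to $(1,1)$ and $(1,-1)$.
\end{lemma}

\begin{proof}
Let $(U,o)$ run over the affine \'etale neighbourhoods of the origin with real base point, and let $U_w\subset U$ be the locus $w\neq0$. Witt groups commute with filtered colimits of rings, so \ref{w4} gives
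\[
W^r(\cO_w)\half\simeq\varinjlim_U KO^r(U_w(\RR))\half.
\]
For each $U$, every sufficiently small open ball $D_\epsilon\subset\RR^n$ lifts uniquely to a neighbourhood of $o$ in $U(\RR)$. Conversely, fix such a lift. Embed $U$ in an affine space with $o$ at the origin, and choose $\eta>0$ such that all points of $U(\RR)$ of norm less than $\eta$ lie in the lifted ball. Then
\[
U'=\Big\{(y,z)\in U\times\mathbb A^1\ \Big|\ z^2=\eta^2-\sum y_i^2,\ z\neq0\Big\},
\]
with base point $(o,\eta)$, is an \'etale neighbourhood whose real points map into the lifted ball.

The inverse systems $\{U_w(\RR)\}$ and $\{D_\epsilon\setminus X\}$ are therefore isomorphic as pro-spaces. By local conic structure, the second is eventually constant up to homotopy, with value $F_+\sqcup F_-$. The statements in degree zero follow from \ref{w4}.
\end{proof}

For a space $F$ with cone $CF$, put $\widetilde{KO}{}^r(F)=KO^{r+1}(CF,F)$. This is the usual reduced group if $F$ is non-empty, and it is $KO^{r+1}(\mathrm{pt})$ if $F$ is empty.

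\begin{theorem}\label{thm:witt}
For every polynomial potential $w$ and every $r\in\ZZ$, there is an isomorphism
\[
W^r(w)\half\simeq\widetilde{KO}{}^r(F_+)\half\oplus\widetilde{KO}{}^r(F_-)\half.
\]
\end{theorem}

\begin{proof}
We invert $2$ throughout. All groups are then $4$-periodic, and $KO^r(\mathrm{pt})$ is $\ZZ\half$ if $4$ divides $r$ and zero otherwise.

Since $w\neq0$, at least one of $F_\pm$ is non-empty. By Lemma \ref{lem:complement}, the map $W^r(\cO)\to W^r(\cO_w)$ is injective for all $r$. By \ref{w3}, $W^*(D^b(S))$ is the quotient of $KO^*(F_+)\oplus KO^*(F_-)$ by the span of the degree zero class $(1,1)$. By \ref{w1}, there is an exact sequence
\[
W^r(\Perf(S))\to W^r(D^b(S))\to W^r(w)\to W^{r+1}(\Perf(S))\to W^{r+1}(D^b(S)),
\]
in which the generator of $W^0(\Perf(S))$ maps to the class of $\pm(1,-1)$.

If both $F_+$ and $F_-$ are non-empty, then $(1,1)$ and $(1,-1)$ are independent and have the same span as $(1,0)$ and $(0,1)$. The first and last maps of the sequence are thus injective, and $W^r(w)$ is the sum of the two reduced groups.

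If one of the two spaces is empty, say $F_-$, then the first and last maps vanish. We obtain an exact sequence
\[
0\to\widetilde{KO}{}^r(F_+)\to W^r(w)\to KO^{r+1}(\mathrm{pt})\to0,
\]
which splits because its last term is free over $\ZZ\half$.
\end{proof}

\begin{corollary}
Let $f\in\CC[z_1,\dots,z_l]$ vanish at the origin and have an isolated critical point there, with Milnor number $\mu$. View $w=\mathrm{Re}\,f$ as a polynomial in $2l$ real variables. Then $W^r(w)\half$ is free of rank $2\mu$ over $\ZZ\half$ if $r\equiv l-1\pmod 4$, and it vanishes otherwise.
\end{corollary}

\begin{proof}
The spaces $F_\pm$ are the preimages of open half-circles under the Milnor fibration $f/|f|$. Each is therefore homotopy equivalent to a wedge of $\mu$ spheres of dimension $l-1$ \cite{milnor}.
\end{proof}

\subsection{Factorizations with prescribed signature}

\begin{lemma}\label{lem:symmetric}
Let $E$ be a maximal Cohen--Macaulay $S$-module with a non-degenerate symmetric form $E\times E\to S$. There is a symmetric matrix factorization $(A,B)$ over $\cO$ with $E=\coker A$ such that the form is induced by $B$.
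\end{lemma}

\begin{proof}
Let $A_0$ be a minimal presentation matrix of $E$ over $\cO$, and let $(A_0,B_0)$ be the associated matrix factorization. Lift the Gram matrix of the generators of $E$ to a symmetric matrix $B$ over $\cO$. Then $BA_0=wC$ for some matrix $C$, so that $B=CB_0=B_0^TC^T$.

Modulo $w$, the dual $E^\vee$ is $\ker A_0^T=\im B_0^T$, and $B_0^T$ identifies $\coker A_0^T$ with this module. The adjoint $E\to E^\vee\simeq\coker A_0^T$ of the form is therefore induced by $C^T$. This map is surjective and $A_0(0)=0$, so $C$ is invertible by Nakayama's lemma. Put $A=A_0C^{-1}$. Then $BA=wI$, and $A$ is symmetric because $B$ is.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $w$ be a polynomial with an isolated singularity, with $n\geq3$. The signatures of the real symmetric matrix factorizations of $w$ form a subgroup $\Lambda\subset\ZZ^{\pi_0(L)}$, and for some $N\geq0$,
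\[
2^N\,\ZZ^{\pi_0(L)}\ \subset\ \Lambda\ \subset\ \ZZ\cdot(1,\dots,1)+2\delta_\RR(n-2)\,\ZZ^{\pi_0(L)}.
\]
In particular, a reduced symmetric factorization of non-constant signature exists if and only if $L$ has at least two components.
\end{theorem}

\begin{proof}
Direct sums and the operation $(A,B)\mapsto(-A,-B)$ show that $\Lambda$ is a subgroup. The second inclusion is Theorem \ref{thm:congruence}.

For the first inclusion, fix a component $L_0$ of $L$. It is a closed connected hypersurface in the sphere $\partial D$, so it separates this sphere into two regions. Let $\chi$ be the indicator function of one of them, viewed as a locally constant function on $F_+\sqcup F_-$ and hence on $D\setminus X$. By Lemma \ref{lem:complement}, there is a class $\alpha\in W^0(\cO_w)$ with signature $2^{j+1}\chi$ for some $j\geq0$.

The category $D^b(S)$ is the bounded derived category of maximal Cohen--Macaulay $S$-modules. By \ref{w2} and Lemma \ref{lem:symmetric}, the class $\partial\alpha$ is represented by the cokernel of a symmetric factorization $(A,B)$. We compute the signature of this factorization.

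Since the singularity is isolated and $n\geq3$, the germ $X$ is irreducible and $w$ is prime in $\cO$. Over the fraction field of $\cO$, write $\alpha=\alpha_0+\langle w\rangle\alpha_1$, where $\alpha_0$ and $\alpha_1$ are diagonal forms with entries in $\cO\setminus(w)$. By \ref{w3}, the form induced by $B$ is Witt equivalent to $\pm\alpha_1$ over the fraction field of $S$. Hence there is an element $g\in\cO\setminus(w)$, divisible by all entries of $\alpha_0$ and $\alpha_1$, such that
\[
\sign B(p)=\pm\sign\alpha_1(p)
\]
for all $p\in X^\circ_\RR$ near the origin with $g(p)\neq0$.

Every component of $X^\circ_\RR$ contains such points. Indeed, it is a totally real submanifold of maximal dimension in the smooth part of the irreducible germ $X$, and $g$ does not vanish identically on $X$. Near such a point, and off $X$, we have $\sign\alpha=\sign\alpha_0+\sgn(w)\sign\alpha_1$. Thus $2\sign B(p)$ is, up to sign, the jump of $2^{j+1}\chi$ across $X$ at $p$. The signature of $(A,B)$ is therefore $\pm2^j$ on $L_0$ and zero on the other components. As $\pi_0(L)$ is finite, the first inclusion follows.

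The last statement follows by passing to reduced parts, as in Lemma \ref{lem:split}.
\end{proof}

\end{document}
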